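\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{remark}
\newtheorem{axiom}{Axiom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ha}{\hat{\alpha}_n}
\newcommand{\hb}{\hat{\beta}_n}
\newcommand{\tP}{\tilde{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\width}{width}

\begin{document}

\title{Composite Hypothesis Testing Beyond Exponents: Optimal Errors Against Arbitrary, Product and Markov Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
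\maketitle

\begin{abstract}
Tomamichel and Hayashi found the error exponent, the strong converse exponent and the second order rate for testing an i.i.d.\ distribution against a composite alternative that satisfies convexity and additivity axioms. We determine the error probabilities themselves. For an arbitrary set of i.i.d.\ alternatives, at every sample size and every error constraint, we characterize the optimal error and success probabilities up to factors that depend only on the alphabet size. Under a smoothness condition we find the exact asymptotics in all three regimes. The composite problem then behaves like a simple one whose type-II error is multiplied by a constant, and the logarithm of this constant is a R\'enyi divergence between two Gaussians. Our asymptotic results cover permutation invariant product and Markov alternatives. For these we obtain the type-I error up to a constant factor at every rate below the threshold, including the rates where the R\'enyi formula for the exponent fails.
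\end{abstract}

\section{Introduction}

Suppose that $n$ samples from a finite alphabet are used to decide between $P^{\times n}$ and $Q^{\times n}$. Let $\ha(\mu)$ be the least type-I error of a test whose type-II error is at most $\mu$. This problem is understood very precisely. For a rate $R$ below the threshold $D(P\|Q)$ one has
\begin{align}
 \ha(e^{-nR}) \asymp n^{-\frac1{2s}} e^{-nE}, \qquad E=\frac{1-s}{s}\big(D_s(P\|Q)-R\big), \label{eq:intro}
\end{align}
where $D_s$ is the R\'enyi divergence, $s<1$ is the order that maximizes $E$, and $\asymp$ denotes equality up to factors bounded in $n$. Above the threshold, and up to a critical rate, the same expression with $s>1$ describes $1-\ha$. At a fixed type-I error, the logarithm of the type-II error is known down to its constant term. See~\cite{hoeffding,bahadur,strassen,lungu}.

Much less is known when the alternative is composite:
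\begin{align}
 \text{null hypothesis:}\quad & X^n\sim P^{\times n}, \nonumber\\
 \text{alternative hypothesis:}\quad & X^n\sim Q^n \text{ for some } Q^n\in\cQ_n .
\end{align}
Tomamichel and Hayashi~\cite{TH} showed that the exponents and the second order term survive if $D_s(P\|Q)$ is minimized over a single-letter set $\cQ$. They assume additivity, a universal distribution and a convex parametrization of $\cQ$, and they restrict $R$ to lie between two critical rates. Their main examples are product and Markov distributions.

Exponents have since been found in greater generality. Lapidoth and Pfister~\cite{LP} treated i.i.d.\ product alternatives at all rates and showed that the R\'enyi formula can fail at low rates. Compact and convex families are studied in~\cite{BV,MSW}, and correlated families in~\cite{FH}. Results beyond the exponent are scarcer. Huang and Moulin~\cite{HM} treat finitely many alternatives, and Moulin and Johnstone~\cite{MJ} analyze particular tests in exponential families. Closest to our work, Vera-Sig\"uenza and Esposito~\cite{VE} recently obtained the order $n^{-1/(2s)}$ in~\eqref{eq:intro}, below the threshold, for i.i.d.\ hypotheses from compact convex sets with full support. Neither product nor Markov distributions form a convex set.

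\subsubsection*{Our Contributions}
We remove the axioms for i.i.d.\ alternatives and sharpen all three results of~\cite{TH}.
\begin{enumerate}
\item For \emph{every} $P$, set $\cQ$ of i.i.d.\ alternatives, $n$ and $\mu$, we characterize $\ha(\mu)$ and $1-\ha(\mu)$ up to constants that depend only on the alphabet size. The first is a sum of errors of simple testing problems (Theorem~\ref{th:local}). The second is attained, up to the constant, by the generalized likelihood ratio test (Theorem~\ref{th:sc}).
\item We obtain the type-I error up to a constant factor at every rate below the threshold (Theorem~\ref{th:rates}). For example, when a fully supported $P_{XY}$ is tested against independence,
\begin{align}
 \ha(e^{-nR})\asymp P_{XY}^{\times n}\Big[\hat I_n\le R-\frac{\log n}{2n}\Big]\qquad\text{for all } 0<R<I(X\!:\!Y), \label{eq:mi}
\end{align}
where $\hat I_n$ is the empirical mutual information. This holds whether the alternatives are i.i.d.\ or only permutation invariant.
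\item Under a smoothness condition we find the polynomial factors in all three regimes and, in the nonlattice case, the exact constants (Theorem~\ref{th:exact}). The polynomial factors are obtained for all four families of examples in~\cite{TH}.
\end{enumerate}

Some of our tools have a history. The parity argument in Section~\ref{sec:hoeffding} is modelled on the one behind Doignon's theorem~\cite{doignon}. Lemma~\ref{lm:helly} is a lattice counterpart of the quantitative Helly theorems for volume~\cite{BKP} and for log-concave functions~\cite{IN}. Gaussian priors of width $n^{-1/2}$, and their comparison with conditioning on a sufficient statistic, were used by Hao and Gr\"unwald~\cite{HG} to study growth-optimal e-variables.

\subsubsection*{Outline}
Section~\ref{sec:frame} sets up the problem, and Section~\ref{sec:main} states the results and examples. The proofs occupy Sections~\ref{sec:hoeffding}--\ref{sec:exact}. The examples are verified in the Appendix.

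\section{A Framework for Composite Hypothesis Testing}\label{sec:frame}

\subsection{Tests and Types}

Logarithms are natural. Let $\cX=\{1,\dots,k\}$ and $d=k-1$. Put $\Lambda_n=\{x\in\ZZ^k:\sum_ix_i=n\}$ and $\Lambda=\Lambda_0$. The nonnegative elements of $\Lambda_n$ form the set $\cT_n$ of types.

If $\cQ_n$ is closed under symmetrization, as in~\cite{TH}, we may average a test over permutations, after which only the permutation invariant members of $\cQ_n$ matter. We therefore identify each alternative with the law $q$ of the type, and a test with its acceptance probability $T:\cT_n\to[0,1]$. We write $q(T)=\sum_xq(x)T(x)$. The laws of the type under $P^{\times n}$ and $Q^{\times n}$ are denoted by $p$ and $q_Q$. The operational quantities are
\begin{align}
 \ha(\mu)=\min\{p(1-T): q(T)\le\mu\ \ \forall q\in\cQ_n\},\qquad \hb(\eps)=\min\{\mu:\ha(\mu)\le\eps\}.
\end{align}
For a nonempty set $\cQ$ of distributions on $\cX$, we call $\cQ_n=\{q_Q:Q\in\cQ\}$ the \emph{i.i.d.\ alternative}, and we define the maximum likelihood function
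\begin{align}
 N(x)=\sup_{Q\in\cQ}q_Q(x).
\end{align}
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Information Measures}

We write $D(\tP\|\cQ)=\inf_{Q\in\cQ}D(\tP\|Q)$, and similarly for $D_s(P\|Q)=\frac1{s-1}\log\sum_iP(i)^sQ(i)^{1-s}$, where $D_1=D$. If $P$ and $Q$ have full support, the tilted distribution $P_s\propto P^sQ^{1-s}$ satisfies, for every distribution $\tP$,
\begin{align}
 sD(\tP\|P)+(1-s)D(\tP\|Q)=D(\tP\|P_s)+(1-s)D_s(P\|Q). \label{eq:tilt}
\end{align}

\subsection{Axioms for Alternative Hypotheses}\label{sec:axioms}

Theorems~\ref{th:local} and~\ref{th:sc} use nothing from this subsection. For the asymptotic results we assume that $P$ has full support, $\cQ$ is compact and $P\notin\cQ$. Correlated alternatives are allowed, subject to two axioms.

\begin{axiom}[product distributions]\label{ax:prod}
$\cQ_n$ contains $q_Q$ for all $Q\in\cQ$.
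\end{axiom}

\begin{axiom}[domination on average]\label{ax:dom}
There are a sublattice $\Gamma\subseteq\Lambda$ and a constant $C$ with the following properties. If $Q\in\cQ$ has full support, then $\log(P/Q)$ is not orthogonal to $\Gamma$. Every $q\in\cQ_n$ satisfies $q\le wN$ for a $\Gamma$-periodic weight $w:\Lambda_n\to[0,\infty)$ whose sum over any set of diameter at most $\sqrt n$ is at most $Cn^{d/2}$.
\end{axiom}

The i.i.d.\ alternative satisfies both, with $\Gamma=\Lambda$ and $w=1$. Axiom~\ref{ax:dom} passes to convex hulls. We use it as follows. Fix $0\ne v\in\Gamma$. If $B\subset\Lambda_n$ has diameter $O(\sqrt n)$ and meets each line $x+\ZZ v$ in $O(1)$ points, then
\begin{align}
 w(B)=O\big(n^{(d-1)/2}\big). \label{eq:slab}
\end{align}
Indeed, the translates $B+jv$ with $0\le j<\sqrt n$ have equal weight and bounded overlap, and their union has diameter $O(\sqrt n)$.

\begin{definition}
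Let $\cQ$ be the closure of a minimal exponential family $Q_\theta\propto Q_*e^{\theta\cdot S}$, where $Q_*$ has full support and $S:\cX\to\ZZ^m$. A \emph{fiber} is a level set $F\subseteq\cT_n$ of $\sum_ix_iS(i)$. The alternative is \emph{conditional} if $\cQ_n$ has the same convex hull as the laws $q_{Q_*}(\,\cdot\,|F)$, and both axioms hold with $\Gamma=\{v\in\Lambda:\sum_iv_iS(i)=0\}$.
\end{definition}

Theorem~\ref{th:exact} also needs smoothness at a single order. For $s>0$ and $\hat Q\in\cQ$ with full support, put
\begin{align}
 P_s\propto P^s\hat Q^{1-s},\quad \ell=\log\frac P{\hat Q},\quad R=D(P_s\|\hat Q),\quad E=D(P_s\|P),\quad V=\operatorname{Var}_{P_s}(\ell)>0.
\end{align}
By~\eqref{eq:tilt}, $E=\frac{1-s}s(D_s(P\|\hat Q)-R)$.

\begin{definition}
The pair $(s,\hat Q)$ is \emph{regular} if the following three conditions hold.
\begin{itemize}
\item[(R1)] There is a $C^2$ map $\theta\mapsto Q_\theta\in\cQ$ near $0\in\RR^m$, with $Q_0=\hat Q$, that takes neighborhoods of $0$ to neighborhoods of $\hat Q$ in $\cQ$. For conditional alternatives we use the natural parameter.
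\item[(R2)] $\hat Q$ is the only minimizer of $D(P_s\|\cdot)$ on $\cQ$, and the Hessian $J$ of $\theta\mapsto D(P_s\|Q_\theta)$ at $0$ is positive definite.
\end{itemize}
Let $\xi=\nabla_\theta\log Q_\theta|_{\theta=0}$ and $\gamma=\Cov_{P_s}(\xi,\ell)/\sqrt V$. After a linear change of $\theta$ we may assume that
\begin{align}
 J=I,\qquad \Sigma:=\Cov_{P_s}(\xi)-\gamma\gamma^{\mathsf T}=\operatorname{diag}(\sigma_1,\dots,\sigma_m).
\end{align}
\begin{itemize}
\item[(R3)] If $s<1$, then $(1-s)\sigma_i<1$ for all $i$, and $P_s$ is the only $\tP$ with $D(\tP\|\cQ)\le R$ and $D(\tP\|P)\le E$.
\end{itemize}
\end{definition}

For $s\le1$ and full supports, regularity follows from the convex parametrization axiom of~\cite{TH} at the order $s$. For $s=1$ this is immediate. For $s<1$, that axiom makes $\hat Q$ the only maximizer of $\EE_{P_s}[(Q/\hat Q)^{1-s}]$, and its Hessian condition reads $J\succ(1-s)\Cov_{P_s}(\xi)$. The uniqueness statements in (R2) and (R3) then follow from Jensen's inequality and from~\eqref{eq:tilt}.

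\section{Main Results and Examples}\label{sec:main}

\subsection{Statement of Main Results}

Partition $\cT_n$ into \emph{cells} according to the index $(\lfloor\sqrt{x_1}\rfloor,\dots,\lfloor\sqrt{x_k}\rfloor)$. A cell is about one standard deviation wide. For a cell $U$, define
\begin{align}
 \alpha_U(\mu)=\sup_{Q\in\cQ}\ \min_T\big\{p((1-T)1_U):q_Q(T1_U)\le\mu\big\},\qquad L_n(\mu)=\sum_U\alpha_U(\mu). \label{eq:L}
\end{align}
The inner minimum is a simple testing problem, solved by the Neyman--Pearson lemma.

\begin{theorem}\label{th:local}
There is a constant $C$, depending only on $k$, such that for every $P$, $\cQ$, $n$ and $\mu>0$ the i.i.d.\ alternative satisfies
\begin{align}
 L_n(\mu)\le\ha(\mu)\le C\,L_n(\mu/C).
\end{align}
\end{theorem}

The success probability has a different description. Define
\begin{align}
 G_n(\mu)=\inf_{\lambda>0}\big(\lambda\mu+p\{x:p(x)\ge\lambda N(x)\}\big).
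\end{align}

\begin{theorem}\label{th:sc}
There is a constant $C$, depending only on $k$, such that for every $P$, $\cQ$, $n$ and $\mu>0$ the i.i.d.\ alternative satisfies
\begin{align}
 \tfrac12G_n(\mu)\le1-\ha(\mu)\le C\,G_n(\mu).
\end{align}
The lower bound is achieved by a randomized threshold test on $p/N$.
\end{theorem}

Both constants must be at least $k$. To see this, take $n=1$, $P$ uniform and $\mu=1/k$, with $\cQ=\{P\}$ in Theorem~\ref{th:local} and $\cQ$ the whole simplex in Theorem~\ref{th:sc}.

At a fixed rate, $L_n$ reduces to a single tail probability.

\begin{theorem}\label{th:rates}
In the setting of Section~\ref{sec:axioms}, let the alternative be i.i.d.\ or conditional, and let $0<R<D(P\|\cQ)$. Suppose that $Q$ has full support whenever $(\tP,Q)$ minimizes $D(\tP\|P)$ subject to $Q\in\cQ$ and $D(\tP\|Q)\le R$. Then
\begin{align}
 \ha(e^{-nR})\asymp p\Big\{x:D(x/n\|\cQ)\le R-\frac{\log n}{2n}\Big\}.
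\end{align}
\end{theorem}

Here the minimizers may be degenerate or form a continuum. When they are regular we can say more. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put $z=0$ if $s\ne1$, and $z=\Phi^{-1}(\eps)$ for a fixed $\eps\in(0,1)$ if $s=1$. Let
\begin{align}
 \bar\sigma_i=\sigma_i\ \text{ for conditional alternatives},\qquad \bar\sigma_i=\max\{\sigma_i,1\}\ \text{ otherwise}.
\end{align}
In the conditional case $\sigma_i>0$, because $P\notin\cQ$ prevents $\ell$ from being an affine function of $S$. Define
\begin{align}
 \log\kappa=D_{1/s}\big(\cN(z\gamma,\operatorname{diag}\bar\sigma)\,\big\|\,\cN(0,I)\big)=
 \begin{cases}
 -\frac12\sum_i\big(\log\bar\sigma_i+\frac s{1-s}\log\frac{1-(1-s)\bar\sigma_i}s\big),&s\ne1,\\[2pt]
 \frac12z^2|\gamma|^2+\frac12\sum_i(\bar\sigma_i-1-\log\bar\sigma_i),&s=1.
 \end{cases}
\end{align}

\begin{theorem}\label{th:exact}
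In the setting of Section~\ref{sec:axioms}, assume Axioms~\ref{ax:prod} and~\ref{ax:dom}, and let $(s,\hat Q)$ be regular. Put $A_n=\ha(e^{-nR})$ if $s<1$, and $A_n=1-\ha(e^{-nR})$ if $s>1$. Then
\begin{align}
 A_n\asymp n^{-\frac1{2s}}e^{-nE}\quad(s\ne1),\qquad
 -\log\hb(\eps)=nD(P\|\cQ)+z\sqrt{nV}+\tfrac12\log n+O(1)\quad(s=1). \label{eq:order}
\end{align}
Suppose further that the alternative is i.i.d.\ or conditional, and that $\{\ell\cdot v:v\in\Gamma\}$ is dense in $\RR$. Then, respectively,
\begin{align}
 A_n&=\frac{1+o(1)}{|1-s|}\Big(\frac\kappa s\Big)^{\frac{1-s}s}(2\pi nV)^{-\frac1{2s}}e^{-nE}, \label{eq:exact1}\\
 -\log\hb(\eps)&=nD(P\|\cQ)+z\sqrt{nV}+\frac12\log(2\pi nV)+\frac{z^2}2+\frac{K_3(z^2-1)}{6V}-\log\kappa+o(1), \label{eq:exact2}
\end{align}
where $K_3$ is the third central moment of $\ell$ under $P$.
\end{theorem}

With $\kappa=1$ these are the formulas for the simple alternative $\hat Q$. Thus the whole cost of not knowing the alternative is a factor $\kappa$ in the type-II error.

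Axiom~\ref{ax:dom} asks for more than the polynomial domination of~\cite{TH}, and some such strengthening is necessary. Take $k=2$, $\cQ=\{Q\}$ and $0<a<s<1$. Let $B$ be the set of types $x$ with $|x/n-Q|\le n^{-1/3}$. For large $n$ and each $x$ with $|x/n-P_s|\le n^{-1/3}$, add to $\cQ_n$ the law that gives mass $n^{1/4}q_Q(x)$ to $x$ and spreads the rest over $B$ in proportion to $q_Q$. These laws are dominated by $n^{1/4}q_Q$. Additivity on $(a,1]$ persists, because each tilted law in that range gives $\{x\}\cup B$ probability $O(n^{-1/2})$. Yet any such $x$ with $q_Q(x)\ge2n^{-1/4}e^{-nR}$ must now be rejected with probability at least $\frac12$. This raises $\ha$ by a factor of order at least $n^{(1-s)/(4s)}$.

\subsection{Examples: Product and Markov Distributions}\label{sec:examples}

The families studied in~\cite{TH} are listed below. Factors named $Q$ are free, and $W_X$ is fixed with full support. The set $\cQ_n$ is obtained by letting each free factor be any permutation invariant distribution, or permutation covariant channel, on $n$ letters. In (a) and (c) this symmetry can be dropped, by symmetrization.
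\begin{center}
\begin{tabular}{lll}
(a) one fixed marginal & $W_X\times Q_Y$ & $a=0$\\
(b) product distributions & $Q_{X_1}\times\dots\times Q_{X_r}$ & $a=1-1/r$\\
(c) recovered distributions & $P_{XY}\times Q_{Z|Y}$ & $a=0$\\
(d) Markov distributions & $Q_Y\times Q_{X|Y}\times Q_{Z|Y}$ & $a=1/2$
\end{tabular}
\end{center}

\begin{prop}\label{pr:examples}
Let $P\notin\cQ$ have full support. All four families satisfy Axioms~\ref{ax:prod} and~\ref{ax:dom}. For each $s>a$, the minimizer $\hat Q$ of $D_s(P\|\cdot)$ on $\cQ$ is unique and $(s,\hat Q)$ is regular. Families (a), (b) and (d) are conditional and satisfy the support hypothesis of Theorem~\ref{th:rates} at every rate.
\end{prop}

By uniqueness, $R$ varies continuously with $s$. Theorem~\ref{th:exact} therefore covers every rate between the critical rates reached as $s\to a$ and $s\to\infty$. In (d) this extends the operational meaning of the fully minimized R\'enyi conditional mutual information from $s>\frac23$, as in~\cite{TH}, to $s>\frac12$. For a conditional family the density hypothesis does not depend on $s$, and it holds for almost every $P$ once $\Gamma$ has rank at least two.

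Theorem~\ref{th:rates} covers the remaining low rates in (b) and (d). It gives~\eqref{eq:mi}, and the same formula with conditional mutual information for Markov alternatives. In particular, relaxing the i.i.d.\ assumption to permutation invariance costs only a constant factor at every rate below the threshold.

\section{Proofs: Hoeffding Bound}\label{sec:hoeffding}

In the proofs of Theorems~\ref{th:local} and~\ref{th:sc}, constants depend only on $k$. Types with $p(x)=0$ can be rejected at no cost, so we restrict the alphabet to the support of $P$. The members of $\cQ$ may become subnormalized, which affects none of the arguments. For types or cells, $\Delta$ denotes the $\ell_\infty$ distance between their indices. At most $(2r+1)^k$ cells lie within distance $r$ of a given cell.

\subsection{Some Properties of Multinomial Distributions}

\begin{lemma}\label{lm:mid}
Let $q=q_Q$. If the types $x$ and $x'$ agree modulo $2$, then
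\begin{align}
 q\big(\tfrac{x+x'}2\big)\ge e^{\Delta(x,x')-3}\sqrt{q(x)q(x')}. \label{eq:mid}
\end{align}
If $v\in\Lambda$ and $|v_i|\le\sqrt{x_i}$ for all $i$, then $q(x+v)q(x-v)\ge e^{-2k}q(x)^2$.
\end{lemma}

\begin{IEEEproof}
For $v\in\Lambda$ with $|v_i|\le x_i$ we have
\begin{align}
 q(x+v)q(x-v)=q(x)^2\prod_i\prod_{l=1}^{|v_i|}\frac{x_i-l+1}{x_i+l}.
\end{align}
Each factor is at most $\exp(-\frac{2l-1}{2x_i})$, so the product is at most $\exp(-\sum_iv_i^2/(2x_i))$. Also $(\sqrt{x_i+v_i}-\sqrt{x_i-v_i})^2\le2v_i^2/x_i$. With $r=\Delta(x+v,x-v)$, the product is thus at most $\exp(-(r-1)_+^2/4)\le e^{-2(r-3)}$. This is~\eqref{eq:mid}. If $l\le\sqrt{x_i}$, then $x_i-l+1\ge x_i/2$, so each factor is at least $\exp(-2(2l-1)/x_i)$. This gives the second claim.
\end{IEEEproof}

For a cell $U$ with index $j$, let $g_U(i)=\log\frac{P(i)}{(j_i+1)^2}$ and
\begin{align}
 W_U=\{v\in\Lambda:|v_i|\le j_i\ \forall i,\ \ |g_U\cdot v|\le1\},\qquad\nu_U=|W_U|\ge1.
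\end{align}
The vectors in $W_U$ are short moves that leave $p$ nearly unchanged.

\begin{lemma}\label{lm:count}
(i) For $t\ge0$ and integers $r\ge0$,
\[ p\{x:\Delta(x,U)\le r,\ p(x)\le t\}\le C(r+2)^{2k+4}\,t\,\nu_U . \]
(ii) For $x\in U$ and any $Q$, at least $\nu_U/2$ types $x'$ satisfy $\Delta(x',U)\le1$, $p(x')\ge p(x)/C$ and $q_Q(x')\ge e^{-k}q_Q(x)$.
\end{lemma}

\begin{IEEEproof}
Let $\Delta(x,U)\le r$. Then $|x_i-j_i^2|\le(r+2)^2(j_i+1)$. Every positive integer $l$ between $j_i^2$ and $x_i$ satisfies $|\sqrt l-(j_i+1)|\le r+1$ and $\sqrt l\ge(j_i+1)/(r+2)$. Hence $|\log\frac l{(j_i+1)^2}|\le2(r+2)^2/(j_i+1)$. Summing over $l$ and $i$, we find a number $c_U$, independent of $x$, with
\begin{align}
 |\log p(x)-g_U\cdot x-c_U|\le2k(r+2)^4. \label{eq:affine}
\end{align}

Consider the types with $\Delta(x,U)\le r$ and $\log p(x)$ in a given unit interval. Split the range of each $x_i$ into blocks of $j_i+1$ consecutive integers, and the range of $g_U\cdot x$ into unit intervals. This yields at most $C(r+2)^{2k+4}$ pieces. Two types in one piece differ by an element of $W_U$, so each piece has at most $\nu_U$ types. Summing over the unit intervals below $\log t$ proves (i).

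For $x\in U$ and $v\in W_U$, both $x\pm v$ are types within distance $1$ of $U$, and $p(x\pm v)\ge p(x)/C$ by~\eqref{eq:affine}. By Lemma~\ref{lm:mid}, at least one of them has $q_Q\ge e^{-k}q_Q(x)$. This proves (ii).
\end{IEEEproof}

\subsection{Proof of Achievability}

Let $\mathcal F$ be any family of measures on $\cT_n$ that satisfy~\eqref{eq:mid}. Let $t_U$ be the least $t\ge0$ such that $q\{x\in U:p(x)>t\}\le2\mu$ for all $q\in\mathcal F$. If $t_U>0$, then
\begin{align}
 q(B_U)>2\mu\ \text{ for some }q\in\mathcal F,\qquad\text{where }B_U=\{x\in U:p(x)\ge t_U\}. \label{eq:witness}
\end{align}

\begin{prop}\label{pr:ach}
Let $T$ accept $x$ exactly when $p(x)>t_Ue^{3-\Delta(x,U)}$ for every cell $U$. Then $p(1-T)\le C\sum_Ut_U\nu_U$, and $q(T)\le C\mu$ for all $q\in\mathcal F$.
\end{prop}

\begin{IEEEproof}
Lemma~\ref{lm:count}(i) gives $p(1-T)\le\sum_U\sum_{r\ge0}C(r+2)^{2k+4}e^{3-r}t_U\nu_U$, which is the first claim.

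Fix $q\in\mathcal F$ and one of the $2^k$ residue classes modulo $2$. Let $A_U$ be the set of accepted types of this class in $U$, and let $U_0$ maximize $q(A_U)$. Take a cell $U$ with $q(A_U)>0$. Put $r=\Delta(U,U_0)$ and $B=\frac12(A_U+A_{U_0})$.

The midpoint $\bar x$ of $x\in A_U$ and $x'\in A_{U_0}$ lies in a cell $U'$ whose index is coordinatewise between those of $U$ and $U_0$. There are at most $(r+1)^k$ such cells, and each is within distance $r$ of both $x$ and $x'$. Since $x$ and $x'$ are accepted, \eqref{eq:mid} applied to $p$ gives
\[ p(\bar x)\ge e^{r-3}\sqrt{p(x)p(x')}>t_{U'} . \]
By the definition of $t_{U'}$, it follows that $q(B)\le2\mu(r+1)^k$.

On the other hand, take the type in $A_U\cup A_{U_0}$ with the largest value of $q$, and average it with each type of the other set. This map is injective, so~\eqref{eq:mid} gives $q(B)\ge e^{r-3}\min\{q(A_U),q(A_{U_0})\}=e^{r-3}q(A_U)$. Hence $q(A_U)\le2\mu(r+1)^ke^{3-r}$. Summing over cells and residue classes completes the proof.
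\end{IEEEproof}

\subsection{Proof of Optimality}

Write $\alpha_U^+=\sum_{U':\Delta(U',U)\le1}\alpha_{U'}(\mu)$ and $C_0=4(3e)^k$.

\begin{lemma}\label{lm:heavy}
If $x\in U$ and $q_Q(x)\ge C_0\mu/\nu_U$ for some $Q\in\cQ$, then $p(x)\nu_U\le C\alpha_U^+$.
\end{lemma}

\begin{IEEEproof}
Let $T_Q$ be a test that attains the inner minimum in~\eqref{eq:L} for $Q$ on every cell. Let $B$ be the set of types given by Lemma~\ref{lm:count}(ii). Then $q_Q(T_Q1_B)\le3^k\mu$, so $\sum_BT_Q\le\nu_U/4$ and $\sum_B(1-T_Q)\ge\nu_U/4$. Therefore $\alpha_U^+\ge p((1-T_Q)1_B)\ge p(x)\nu_U/C$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:local}]
A test that is feasible for $\ha(\mu)$ is feasible for every problem in~\eqref{eq:L}. Hence $L_n(\mu)\le\ha(\mu)$.

Now take $\mathcal F=\{q_Q:Q\in\cQ\}$. We claim that $t_U\nu_U\le C\alpha_U^+$. Assume $t_U>0$ and choose $q_Q$ as in~\eqref{eq:witness}. If some $x\in B_U$ has $q_Q(x)\ge C_0\mu/\nu_U$, apply Lemma~\ref{lm:heavy}. Otherwise, $q_Q((1-T_Q)1_{B_U})\ge\mu$ forces $\sum_{B_U}(1-T_Q)\ge\nu_U/C_0$, so that $\alpha_U(\mu)\ge t_U\nu_U/C_0$. This proves the claim. Proposition~\ref{pr:ach} now gives $\ha(C\mu)\le CL_n(\mu)$.
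\end{IEEEproof}

\subsection{Evaluation at a Fixed Rate}

\begin{IEEEproof}[Proof of Theorem~\ref{th:rates}]
Constants may now depend on the problem, but not on $n$. Let $E$ be the minimum in the statement, let $\mu=e^{-nR}$, and put
\[ \pi(K)=p\{x:nD(x/n\|\cQ)\le nR-\tfrac12\log n+K\}. \]
Let $(\tP,Q)$ be a minimizing pair. Mixing a little of $Q$ into $\tP$ shows that $\pi(K)\ge e^{-nE-o(n)}$ for each fixed $K$. Since $0<R<D(P\|Q)$, \eqref{eq:tilt} shows that $\tP\propto P^sQ^{1-s}$ for some $s\in(0,1)$. So $\tP$ has full support, and $\log(\tP/Q)$ is not orthogonal to $\Gamma$.

Call $(x,Q)$ \emph{good} if $D(x/n\|P)\le E+\eta$ and $D(x/n\|Q)\le R+\eta$. By compactness and lower semicontinuity, good pairs are as close as we wish to minimizing pairs when $\eta$ is small. We can therefore fix $\eta>0$ so that the following holds for large $n$. For each good $(x,Q)$ there is a vector $v$, from a fixed finite subset of $\Gamma$, such that
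\begin{align}
 q_Q(x')\asymp n^{-d/2}e^{-nD(x'/n\|Q)},\qquad q_Q(x'+v)\ge e^cq_Q(x'),\qquad p(x'+v)\asymp p(x') \label{eq:good}
\end{align}
uniformly for $x'=x+O(\sqrt n)$. Types with $p(x)\le e^{-n(E+\eta)}$ and cells with $t_U\le e^{-n(E+\eta)}$ contribute $o(\pi(K))$ to the sums below, and we discard them.

A remaining type counted in $\pi(K)$ belongs to a good pair. A bounded number of steps $v$ moves it to a type counted in $\pi(-K)$, and changes $p$ by a bounded factor. Hence $\pi(K)\asymp\pi(0)$ for every fixed $K\in\RR$.

\emph{Upper bound.} Apply Proposition~\ref{pr:ach} with $\mu/C$ in place of $\mu$. For $\mathcal F$ take the laws $q_Q$ or, in the conditional case, the laws on fibers. The latter satisfy~\eqref{eq:mid} because fibers are closed under integer midpoints. Let $q$ be as in~\eqref{eq:witness}. Then $q\le wq_Q$ for a single $Q\in\cQ$, since the maximum likelihood distribution is constant on a fiber. Let $x$ maximize $q_Q$ on $B_U$. As $w(B_U)$ is polynomially bounded, $(x,Q)$ is good.

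By~\eqref{eq:good}, the bound~\eqref{eq:slab} applies to each subset of $B_U$ on which $\log q_Q$ lies in a unit interval. Summing over these subsets gives $c\mu\le q(B_U)\le Cn^{(d-1)/2}q_Q(x)$. Hence the types supplied by Lemma~\ref{lm:count}(ii) are all counted in $\pi(K)$, for a constant $K$. Their probability is at least $t_U\nu_U/C$. Summing over $U$ gives $\ha(\mu)\le C\pi(K)$.

\emph{Lower bound.} Among the types in $U$ counted in $\pi(-K)$, let $x$ be the most likely, and let $Q$ minimize $D(x/n\|\cdot)$. There are at least $cn^{d/2}$ vectors $v\in\Lambda$ with $|v_i|\le j_i/2$, and $g_U\cdot v=O(\sqrt n)$ on them. So $\nu_U\ge cn^{(d-1)/2}$ by the pigeonhole principle. By~\eqref{eq:good}, $q_Q(x)\ge ce^K\mu n^{-(d-1)/2}\ge C_0\mu/\nu_U$ for a large constant $K$. By Lemmas~\ref{lm:count}(i) and~\ref{lm:heavy}, $U$ contributes at most $Cp(x)\nu_U\le C\alpha_U^+$ to $\pi(-K)$. Thus $\pi(-K)\le CL_n(\mu)\le C\ha(\mu)$, using Axiom~\ref{ax:prod}.
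\end{IEEEproof}

\section{Proofs: Strong Converse}\label{sec:sc}

\subsection{Proof of Achievability}

A test with $N(T)\le\mu$ is feasible, and the best such test is a randomized threshold test on $p/N$. By linear programming duality its success probability is
\begin{align}
 \inf_{\lambda>0}\Big(\lambda\mu+\sum_x(p(x)-\lambda N(x))_+\Big)\ge\inf_{\lambda>0}\Big(\lambda\mu+\tfrac12\,p\{p\ge2\lambda N\}\Big)=\tfrac12G_n(\mu).
\end{align}

\subsection{Proof of Optimality}

We show that boundedly many alternatives account for nearly all the types that this test rejects. We use three classical facts about compact convex sets in $\RR^d$; see~\cite{barvinok}.
\begin{itemize}
\item Helly: a family with empty intersection contains at most $d+1$ sets with empty intersection.
\item John: a nonempty set $A$ satisfies $o+\mathcal E\subseteq A\subseteq o+d\mathcal E$ for a point $o$ and a centered, possibly degenerate, ellipsoid $\mathcal E$.
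\item Flatness: let $\width(A)=\inf_{0\ne v\in\ZZ^d}\max_{x,x'\in A}v\cdot(x-x')$. There is a constant $\omega_d$ such that $A$ contains a lattice point whenever $\width(A)>\omega_d$.
\end{itemize}

\begin{lemma}\label{lm:helly}
For each $d$ there is a constant $C_d$ with the following property. Let $A\subseteq K\subset\RR^d$ be compact and convex, and let $f:K\to(0,\infty)$ be continuous and log-concave. Then there are at most $C_d$ convex sets, each disjoint from $A$, such that the points of $K\cap\ZZ^d$ outside their union have total $f$-weight at most $C_d\sum_{x\in A\cap\ZZ^d}f(x)$.
\end{lemma}

\begin{IEEEproof}
We use induction on $d$. The cases $d=0$ and $A=\emptyset$ are trivial. Let $x^*$ maximize $f$ on $A$, and normalize so that $f(x^*)=1$. Write $f(A)$ for the weight of the lattice points in $A$. For $j\ge1$ put $A_j=A\cap\{f\ge e^{-j}\}$.

Let $j$ be the least index with $\width(A_j)>2d\omega_d$, and call this the \emph{wide} case. If there is no such index, choose $j$ so that $f\ge e^{-j}$ on all of $K$. Apply John's theorem to $A_j$, and let $\Pi$ be the box circumscribed about $o+d\mathcal E$. Then $A_j\subseteq\Pi\subseteq o+d^2\mathcal E$, and the complement of $\Pi$ is a union of $2d$ open half-spaces $H$. We select $\{f>1\}$ and the $2d$ sets
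\[ \{x^*+t(x-x^*):t\ge1,\ x\in K\cap H,\ f(x)\ge e^{-j}\}. \]
They are convex. They avoid $A$, since otherwise convexity would put $x$ in $A_j\subseteq\Pi$.

Suppose that $x\in K$ is not covered and $f(x)\ge e^{-jt}$ with $t\ge1$. By log-concavity, $f\ge e^{-j}$ at $x^*+(x-x^*)/t$, so this point lies in $\Pi$. In other words,
\begin{align}
 x\in\Pi_t:=x^*+t(\Pi-x^*). \label{eq:shadow}
\end{align}

In the wide case, $o+\frac12\mathcal E$ contains a lattice point by flatness. So $A_j$ contains at least $M=|\frac12\mathcal E\cap\ZZ^d|$ lattice points, and $f(A)\ge e^{-j}M$. The set $\Pi_t$ is covered by $Ct^d$ translates of $\frac14\mathcal E$, each with at most $M$ lattice points. By~\eqref{eq:shadow}, the uncovered lattice points with $f<e^{-j}$ weigh at most
\[ \sum_{t=1}^\infty C(t+1)^dMe^{-jt}\le Ce^{-j}M\le Cf(A). \]
Outside the wide case there are no such points.

All other uncovered points lie in $\Pi$. In the wide case with $j=1$ they weigh at most $CM\le Cf(A)$, because $f\le1$ on them. In every other case $\width(A_j)\le4d\omega_d$, since log-concavity gives $A_j-x^*\subseteq2(A_{j-1}-x^*)$ for $j\ge2$. Then $\width(\Pi)\le4d^3\omega_d$, so the lattice points of $\Pi$ lie on boundedly many parallel lattice hyperplanes. Applying the induction hypothesis to the sections of $A$ and $K$ by these hyperplanes completes the proof.
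\end{IEEEproof}

To finish the proof of Theorem~\ref{th:sc}, identify $\Lambda_n$ with $\ZZ^d$ and let $K$ be the convex hull of $\cT_n$. Extend $p$ to a log-concave function $f$ on $K$ using the gamma function. Fix $\lambda>0$, and let $A_Q$ be the convex hull of the types with $p\ge\lambda q_Q$. This inequality reads $\sum_ix_i\log(P(i)/Q(i))\ge\log\lambda$, with $0\cdot\infty=0$. It is a convex condition, so $A_Q$ contains no other types. Hence the types in $A=\bigcap_QA_Q$ are exactly those with $p\ge\lambda N$.

Let $T$ be feasible, and let $B$ be the set of types in one of the convex sets from Lemma~\ref{lm:helly}. The convex hull of $B$ avoids $A$. By Helly's theorem it avoids $A_{Q_1}\cap\dots\cap A_{Q_k}$ for some $Q_1,\dots,Q_k\in\cQ$. So $p\le\lambda\sum_lq_{Q_l}$ on $B$, and $p(T1_B)\le k\lambda\mu$. Adding the uncovered types gives $p(T)\le C_d(k\lambda\mu+p\{p\ge\lambda N\})$. Taking the infimum over $\lambda$ proves the theorem.

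\section{Proofs: Exact Asymptotics}\label{sec:exact}

We treat the three regimes of Theorem~\ref{th:exact} together.

\subsection{Change of Measure}

Let $p_s$ and $\hat q$ be the laws of the type under $P_s$ and $\hat Q$. Put $u_n=-\frac1{2s}\log n$ if $s\ne1$, and $u_n=z\sqrt{nV}$ if $s=1$. To a type $x$ we associate
\begin{align}
 y=\frac{x-nP_s}{\sqrt n},\qquad\|y\|^2=\sum_i\frac{y_i^2}{P_s(i)},\qquad\zeta=\sum_iy_i\xi(i),\qquad u=\sqrt n\,\ell\cdot y-u_n .
\end{align}
With $M_n=\sqrt{nV}p_s/\varphi(z)$ we have $p=a_ne^{(1-s)u}M_n$ and $\hat q=b_ne^{-su}M_n$, where
\begin{align}
 a_n=\frac{\varphi(z)}{\sqrt{nV}}e^{-nE+(1-s)u_n},\qquad b_n=\frac{\varphi(z)}{\sqrt{nV}}e^{-nR-su_n}.
\end{align}
Let $\eps_n=p\{u<0\}$ and $\chi(t)=\int_0^te^{(1-s)u}\,du$. Under the hypotheses of the second part of the theorem we will show that, for each fixed $\tau\in\RR$,
\begin{align}
 \ha\big(b_ne^{-s\tau}/s\big)=\eps_n+a_n\big(\chi(\tau+\tfrac1s\log\kappa)+o(1)\big). \label{eq:master}
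\end{align}

Let $\Omega=\{x:\|y\|\le\delta\sqrt n\}$. We write $o_\delta$ for quantities that vanish as $\delta\to0$, uniformly in $n$. On $\Omega$,
\begin{align}
 M_n&\le Cn^{-(d-1)/2}\exp\big(-(\tfrac12-o_\delta)\|y\|^2\big), \label{eq:E1}\\
 \log(N/\hat q)&=\tfrac12|\zeta|^2+o_\delta\|y\|^2, \label{eq:E2}\\
 \textstyle\sum_i\zeta_i^2/\bar\sigma_i&\le\|y\|^2+C\delta|u|+C\|y\|. \label{eq:E3}
\end{align}
The first is Stirling's formula. By Pinsker's inequality it holds for all types if $\frac12-o_\delta$ is replaced by some $c>0$. For the second, (R2) gives $\EE_{P_s}\xi=0$, so Taylor's theorem yields
\begin{align}
 \log(q_{Q_\theta}/\hat q)=h\cdot\zeta-(\tfrac12+o(1))|h|^2,\qquad h=\sqrt n\,\theta, \label{eq:lan}
\end{align}
as $\theta\to0$ and $x/n\to P_s$. By (R1), (R2) and compactness, only small $\theta$ can maximize the likelihood, and~\eqref{eq:E2} follows. For the third, the linear forms $\zeta_i-\gamma_i\,\ell\cdot y/\sqrt V$ are orthogonal on the Euclidean space $\{y:\sum_iy_i=0\}$ with norm $\|\cdot\|$, and their squared norms are $\sigma_i\le\bar\sigma_i$. Now use Bessel's inequality and $|\ell\cdot y|\le|u|/\sqrt n+C$.

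Call a sequence of functions $f_n$ on types \emph{tame} if $|f_n|\le Cn^{-(d-1)/2}e^{-c(|u|+\|y\|^2)}$. Choose $v\in\Gamma$ with $\ell\cdot v\ne0$, and apply~\eqref{eq:slab} to the sets where $u$ lies in a unit interval and $y$ in a unit ball. It follows that $\sum_xw|f_n|$ is bounded, and that the contribution of $|u|+\|y\|>K$ vanishes as $K\to\infty$. Both statements are uniform in $n$ and in the weight $w$, which may be $1$.

\subsection{A Local Limit Theorem}

Let $\EE_*$ denote expectation when $y$ is a standard Gaussian vector of the above Euclidean space, conditioned on $\ell\cdot y=z\sqrt V$. Then $\zeta\sim\cN(z\gamma,\Sigma)$. Let $\varrho(\zeta)$ be the density of $\cN(z\gamma,\operatorname{diag}\bar\sigma)$ with respect to $\cN(0,I)$, and put
\[ \vartheta_0=\tau+\tfrac1s\log\varrho(\zeta). \]
In a coordinate with $\bar\sigma_i\ne\sigma_i$, the function $\log\varrho$ is constant if $s\ne1$ and affine if $s=1$. We may therefore replace $\Sigma$ by $\operatorname{diag}\bar\sigma$ in the following expectations, which gives
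\begin{align}
 \EE_*e^{(1-s)\vartheta_0}=e^{(1-s)\tau}\kappa^{(1-s)/s},\qquad\EE_*\chi(\vartheta_0)=\chi(\tau+\tfrac1s\log\kappa). \label{eq:gauss}
\end{align}

\begin{lemma}\label{lm:llt}
Assume the hypotheses of the second part of Theorem~\ref{th:exact}, and let $f(u,y)$ be continuous with compact support.

(i) $\sum_xM_nf\to\EE_*\int f\,du$.

(ii) In the conditional case, if $F_n$ are fibers on which $\zeta\to\zeta_0$, then
\[ \frac1{\hat q(F_n)}\sum_{x\in F_n}M_nf\to\varrho(\zeta_0)\,\EE_*\Big[\int f\,du\,\Big|\,\zeta=\zeta_0\Big]. \]
\end{lemma}

By approximation from above and below, the lemma also allows jumps along graphs $u=\vartheta(y)$.

\begin{IEEEproof}
In (i) put $F_n=\cT_n$ and use the lattice $\Lambda$. In (ii) use $\Gamma$. By the density hypothesis, a basis $v_1,\dots,v_l$ of the lattice can be ordered so that $\ell\cdot v_1\ne0$ and $\rho=\ell\cdot v_2/\ell\cdot v_1$ is irrational. Write the points of $F_n$ as $x_n+\sum_ij_iv_i$, with $y(x_n)$ convergent. By Stirling's formula, $p_s(x|F_n)=(1+o(1))n^{-l/2}g(j/\sqrt n)$ uniformly for bounded $y$. Here $g$ is the density, in these coordinates, of the standard Gaussian $y$, conditioned on $\zeta=\zeta_0$ in case (ii).

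Fix an interval $\mathcal I$. Given $j_2,\dots,j_l$, the number of $j_1$ with $u\in\mathcal I$ is a fixed $1$-periodic step function evaluated at $\rho j_2$ plus a shift. Its mean is $|\mathcal I|/|\ell\cdot v_1|$. By Weyl's equidistribution theorem, its average over a long run of consecutive $j_2$ tends to this mean, uniformly in the shift. The sum over $j$ is thus asymptotic to the integral:
\[ \sqrt n\sum_{x\in F_n}p_s(x|F_n)f\to\psi\,\EE_*\!\int f\,du , \]
where $\psi$ is the Gaussian density of $\ell\cdot y$ at $z\sqrt V$. In (ii), both factors are conditioned on $\zeta=\zeta_0$.

In (i) we have $\psi=\varphi(z)/\sqrt V$, as required. In (ii), the lattice vector $S$ has the same mean and support under $P_s$ and $\hat Q$, and $\Cov_{\hat Q}(\xi)=J=I$. By the local central limit theorem~\cite{BR}, $p_s(F_n)/\hat q(F_n)$ tends to the ratio of the densities of $\cN(0,\Cov_{P_s}(\xi))$ and $\cN(0,I)$ at $\zeta_0$. By Bayes' rule, this ratio times $\psi\sqrt V/\varphi(z)$ equals $\varrho(\zeta_0)$.
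\end{IEEEproof}

\subsection{Proof of Achievability}

Choose $\eta>0$ small, and then $\delta$ small compared to $\eta$. On $\Omega$, our test $T$ accepts when
\begin{align}
 u\ge\vartheta:=\vartheta_0+\eta\|y\|^2 .
\end{align}
If $s\ge1$, it rejects outside $\Omega$. If $s<1$, then by (R3) and compactness there is $\delta'>0$ such that every type outside $\Omega$ has $D(x/n\|\cQ)\ge R+\delta'$ or $D(x/n\|P)\ge E+\delta'$. The test then accepts outside $\Omega$ exactly when the former holds.

The weights $w$ are polynomially bounded and $M_n(\Omega^c)$ is exponentially small. So in all cases the types outside $\Omega$ contribute $o(b_n)$ to $q(T)$ and $o(a_n)$ to $p(1-T)-\eps_n$. We restrict to $\Omega$ from now on.

\emph{Type-I error.} We have $p(1-T)-\eps_n=a_n\sum_xM_ne^{(1-s)u}(1\{u<\vartheta\}-1\{u<0\})$. The summand vanishes unless $u$ lies between $0$ and $\vartheta$, and then $|u|\le C(1+\|y\|^2)$. The quadratic part of $(1-s)\vartheta_0$ is
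\[ \frac12\sum_i\frac{(1-s)(\bar\sigma_i-1)}s\cdot\frac{\zeta_i^2}{\bar\sigma_i}. \]
Each coefficient $(1-s)(\bar\sigma_i-1)/s$ is less than $1$, because $(1-s)\bar\sigma_i<1$. By~\eqref{eq:E1} and~\eqref{eq:E3}, the summand is tame. Hence $p(1-T)\le\eps_n+Ca_n$. When Lemma~\ref{lm:llt} applies,
\begin{align}
 p(1-T)=\eps_n+a_n(\EE_*\chi(\vartheta)+o(1)). \label{eq:typeI}
\end{align}

\emph{Type-II error.} Note that $\frac12|\zeta|^2-\log\varrho\le\frac12\sum_i\zeta_i^2/\bar\sigma_i+C(1+\|y\|)$. Combining this with~\eqref{eq:E1}--\eqref{eq:E3} gives
\[ \frac{NT}{b_n}\le Cn^{-(d-1)/2}\exp\Big(-s(u-\vartheta)-s\eta\|y\|^2+o_\delta(|u|+\|y\|^2)+C\|y\|\Big)1\{u\ge\vartheta\}. \]
Since $|u|\le u-\vartheta+C(1+\|y\|^2)$ on this set, $NT/b_n$ is tame. By Axiom~\ref{ax:dom}, $q(T)\le Cb_n$ for all $q\in\cQ_n$. When Lemma~\ref{lm:llt} applies, we claim that
\begin{align}
 \limsup_{n\to\infty}\ \sup_{q\in\cQ_n}q(T)/b_n\le e^{-s\tau}/s. \label{eq:typeII}
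\end{align}
Take a sequence of alternatives and pass to subsequences as needed. By tameness, only bounded $(u,y)$ matter.

In the conditional case we may take laws on fibers. If $|\zeta|\to\infty$ on them, the limit is zero. If $\zeta\to\zeta_0$, Lemma~\ref{lm:llt}(ii) bounds the limit by $\varrho(\zeta_0)e^{-s\vartheta_0}/s=e^{-s\tau}/s$.

In the i.i.d.\ case, (R2) and~\eqref{eq:lan} show that $q_Q/\hat q$ tends, uniformly for bounded $y$, either to zero or to $e^{h\cdot\zeta-|h|^2/2}$ for some $h$. In the latter case Lemma~\ref{lm:llt}(i) bounds the limit by
\[ \frac{e^{-s\tau}}s\,\EE_*\frac{e^{h\cdot\zeta-|h|^2/2}}{\varrho(\zeta)}=\frac{e^{-s\tau}}s\prod_{i:\,\sigma_i<1}e^{-(1-\sigma_i)(h_i-z\gamma_i)^2/2}\le\frac{e^{-s\tau}}s . \]
This proves~\eqref{eq:typeII}. Apply~\eqref{eq:typeI} and~\eqref{eq:typeII} with $\tau'>\tau$ in place of $\tau$. Letting $\eta\to0$ and $\tau'\to\tau$, and using~\eqref{eq:gauss}, we obtain the upper bound in~\eqref{eq:master}.

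\subsection{Proof of Optimality}

Fix $\eta>0$. We construct nonnegative combinations $\bar q_n$ of members of $\cQ_n$ such that
\begin{align}
 \bar q_n\ge\eta\hat q,\qquad \bar q_n/\hat q-\varrho(\zeta)^{1/s}\to\eta\ \text{ uniformly for bounded }y,\qquad\bar q_n(1)\to\eta+\kappa^{(1-s)/s}. \label{eq:prior}
\end{align}
The measure $\varrho^{1/s}\,\cN(0,I)$ is Gaussian with total mass $\kappa^{(1-s)/s}$, and its inverse variances are $1-\frac1s(1-1/\bar\sigma_i)>0$. Let $K_n\to\infty$ sufficiently slowly.

In the conditional case take $\bar q_n=(\eta+\varrho(\zeta)^{1/s}1\{|\zeta|\le K_n\})\,\hat q$. This is a combination of laws on fibers, and~\eqref{eq:prior} follows from the central limit theorem under $\hat Q$.

In the i.i.d.\ case the inverse variances are at most $1$. So the measure is the convolution of $\cN(0,I)$ with a finite, possibly degenerate, Gaussian measure $\omega$. Equivalently, $\varrho(\zeta)^{1/s}=\int e^{h\cdot\zeta-|h|^2/2}\omega(dh)$. Take
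\[ \bar q_n=\eta\hat q+\int_{|h|\le K_n}q_{Q_{h/\sqrt n}}\,\omega(dh). \]
Then~\eqref{eq:prior} follows from~\eqref{eq:lan}.

Let $T$ have type-II error at most $b_ne^{-s\tau}/s$, and put $\lambda=e^\tau a_n/b_n$. From $p(1-T)+\lambda\bar q_n(T)\ge\sum_x\min\{p,\lambda\bar q_n\}$ we get
\[ \frac{p(1-T)-\eps_n}{a_n}+\frac{e^{(1-s)\tau}}s\,\bar q_n(1)\ge\sum_xM_ne^{(1-s)u}\Big(\min\Big\{1,e^{\tau-u}\frac{\bar q_n}{\hat q}\Big\}-1\{u<0\}\Big). \]
The summand can be negative only for $\tau+\log\eta\le u<0$, so its negative part is tame. By Lemma~\ref{lm:llt}(i) and~\eqref{eq:prior}, the limit inferior of the sum is at least
\[ \EE_*\!\int e^{(1-s)u}\big(\min\{1,e^{\vartheta_0-u}\}-1\{u<0\}\big)du=\EE_*\chi(\vartheta_0)+\tfrac1s\,\EE_*e^{(1-s)\vartheta_0}. \]
By~\eqref{eq:gauss}, the last term cancels the term containing $\bar q_n(1)$ as $\eta\to0$. This proves~\eqref{eq:master}.

\subsection{Proof of Theorem~\ref{th:exact}}

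\emph{Exact constants.} Let $s\ne1$. Tameness and Lemma~\ref{lm:llt}(i) give $\eps_n/a_n\to1/(1-s)$ if $s<1$, and $(1-\eps_n)/a_n\to1/(s-1)$ if $s>1$. Here $b_n=e^{-nR}/\sqrt{2\pi V}$ and $a_n=n^{-1/(2s)}e^{-nE}/\sqrt{2\pi V}$. Choosing $e^{-s\tau}=s\sqrt{2\pi V}$ in~\eqref{eq:master} gives~\eqref{eq:exact1}.

For $s=1$, the Edgeworth expansion for nonlattice sums~\cite[Ch.~XVI]{feller} gives $\eps_n=\eps+a_n\big(\frac{K_3(1-z^2)}{6V}+o(1)\big)$. By~\eqref{eq:master} and monotonicity, $\hb(\eps)=b_ne^{-\tau+o(1)}$ with $\tau=\frac{K_3(z^2-1)}{6V}-\log\kappa$. This is~\eqref{eq:exact2}.

\emph{Orders.} We no longer use Lemma~\ref{lm:llt}. Our test with $\tau=0$, and the inequality $p(1-T)+\frac{a_n}{b_n}\hat q(T)\ge\sum_xp\min\{1,e^{-u}\}\ge\eps_n$, give
\begin{align}
 \ha(Cb_n)\le\eps_n+Ca_n,\qquad\ha(tb_n)\ge\eps_n-ta_n\quad(t>0). \label{eq:rough}
\end{align}
Let $s\ne1$, and let $\mathcal I$ be a fixed closed interval of length $\max_{i,j}|\ell(i)-\ell(j)|$. Consider lines in the direction $e_i-e_j$ that attains this maximum. For large $n$, every such line through a type with $\|y\|\le c$ contains a type with $\|y\|\le1$ and $u\in\mathcal I$. Hence $M_n\{\|y\|\le1,u\in\mathcal I\}\ge c$. With tameness, this gives $\eps_n\asymp a_n$ for $s<1$ and $1-\eps_n\asymp a_n$ for $s>1$. Choosing $\mathcal I$ above $\max_{\|y\|\le1}\vartheta$ also shows that $1-\ha(Cb_n)\ge ca_n$ for $s>1$.

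Finally, replace $u_n$ by $u_n+t'$ for a fixed $t'$. This multiplies $b_n$ by $e^{-st'}$ and $a_n$ by $e^{(1-s)t'}$, while the constants above remain valid for large $n$. For $s=1$, the Berry--Esseen theorem gives $\eps_n=\eps+(t'+O(1))a_n$, with $O(1)$ independent of $t'$. Taking $t'$ large and positive, or large and negative, in these bounds yields~\eqref{eq:order}.

\section{Conclusion}

For i.i.d.\ alternatives on a finite alphabet, no structure is needed to determine the optimal error and success probabilities up to constants. Smoothness serves to evaluate those constants. It reveals a second role for the R\'enyi divergence: the order $s$ governs the exponent, and the order $1/s$ governs the cost of the composite hypothesis.

Some questions remain open. Theorems~\ref{th:local} and~\ref{th:sc} are not informative when $\ha$ stays away from $0$ and $1$, so at a fixed type-I error we still need regularity. The asymptotic theorems assume that $P$ has full support, and in the lattice case we obtain the order but not the constant. It would also be interesting to find the optimal dependence on $k$ in Theorems~\ref{th:local} and~\ref{th:sc}.

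\begin{thebibliography}{99}
\bibitem{hoeffding} W.~Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol.~36, 1965.
\bibitem{bahadur} R.~R. Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,'' \emph{Ann. Math. Statist.}, vol.~31, 1960.
\bibitem{strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962.
\bibitem{lungu} V.~Lungu and I.~Kontoyiannis, ``Finite-sample expansions for the optimal error probability in asymmetric binary hypothesis testing,'' arXiv:2404.09605.
\bibitem{TH} M.~Tomamichel and M.~Hayashi, ``Operational interpretation of R\'enyi information measures via composite hypothesis testing against product and Markov distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018, arXiv:1511.04874.
\bibitem{LP} A.~Lapidoth and C.~Pfister, ``Testing against independence and a R\'enyi information measure,'' arXiv:1805.11059.
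\bibitem{BV} G.~Bunth and P.~Vrana, ``Equivariant relative submajorization,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{MSW} M.~Mosonyi, Z.~Szil\'agyi and M.~Weiner, ``On the error exponents of binary state discrimination with composite hypotheses,'' arXiv:2011.04645.
\bibitem{FH} K.~Fang and M.~Hayashi, ``Error exponents of quantum state discrimination with composite correlated hypotheses,'' arXiv:2508.12901.
\bibitem{HM} Y.-W. Huang and P.~Moulin, ``Strong large deviations for composite hypothesis testing,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{MJ} P.~Moulin and P.~R. Johnstone, ``Strong large deviations for Rao test score and GLRT in exponential families,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{VE} E.~Vera-Sig\"uenza and A.~R. Esposito, ``Finite sample bounds for composite hypothesis testing,'' arXiv:2608.28068.
\bibitem{doignon} J.-P. Doignon, ``Convexity in cristallographical lattices,'' \emph{J. Geom.}, vol.~3, 1973.
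\bibitem{BKP} I.~B\'ar\'any, M.~Katchalski and J.~Pach, ``Quantitative Helly-type theorems,'' \emph{Proc. Amer. Math. Soc.}, vol.~86, 1982.
\bibitem{IN} G.~Ivanov and M.~Nasz\'odi, ``Functional John ellipsoids,'' \emph{J. Funct. Anal.}, vol.~282, 2022.
\bibitem{HG} Y.~Hao and P.~Gr\"unwald, ``E-values for exponential families: the general case,'' arXiv:2409.11134.
\bibitem{barvinok} A.~Barvinok, \emph{A Course in Convexity}. American Mathematical Society, 2002.
\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.
\bibitem{feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.
\end{thebibliography}

\appendices

\section{Verification of the Axioms for the Examples}

We prove Proposition~\ref{pr:examples}. Let $m$ be the number of free parameters of $\cQ$. Let $S$ record the joint types of the variables that occur in each free factor, and let $\Gamma\subseteq\Lambda$ consist of the vectors that preserve $S$.

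\subsection{The Axioms}

Axiom~\ref{ax:prod} is clear. If $\log(P/Q)$ is orthogonal to $\Gamma$, it is a sum of functions of the variables of the free factors. Then $P$ has the defining factorization, contrary to $P\notin\cQ$.

A permutation covariant channel from $\mathcal B^n$ to $\mathcal A^n$ is uniform on conditional type classes. By Stirling's formula, such a class has probability at least $cn^{-|\mathcal B|(|\mathcal A|-1)/2}$ under its own maximum likelihood channel. Multiplying over the free factors gives $q\le wN$ with $w=Cn^{m/2}\pi(S)$. Here $\pi$ is the product of the probabilities that the free factors give to their conditional type classes. This weight is $\Gamma$-periodic.

In (a), (b) and (d), $\pi$ is a probability distribution on fibers and $\Gamma$ has rank $d-m$. A set of diameter $\sqrt n$ meets each coset of $\Gamma$ in $O(n^{(d-m)/2})$ points, so its weight is $O(n^{d/2})$. In (c) the rank is smaller by $|\mathcal Y|-1$, the function $\pi$ sums to one for each type of $Y^n$, and the set involves $O(n^{(|\mathcal Y|-1)/2})$ such types. The same bound follows, and Axiom~\ref{ax:dom} holds.

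In (a), (b) and (d), $\cQ$ is the closure of an exponential family with statistic $S$. For every $q\in\cQ_n$, the ratio $q/q_{Q_*}$ is a function of $S$. Conversely, the law on a fiber is obtained by making each free factor uniform on one conditional type class. So these alternatives are conditional.

\subsection{The Support Hypothesis}

In (a), (b) or (d), let $(\tP,Q)$ be a minimizing pair and suppose that $Q$ lacks full support. Add a missing letter to a free marginal, or to $Q_{X|Y=y}$ or $Q_{Z|Y=y}$ for some $y$ with $Q_Y(y)>0$. This gives a distribution $Q'$, with support disjoint from that of $Q$, such that $(1-t)Q+tQ'\in\cQ$ for all $t\in[0,1]$. The pair $((1-t)\tP+tQ',(1-t)Q+tQ')$ is feasible. Its objective is $D(\tP\|P)+t\log t+O(t)$, which contradicts minimality for small $t$.

\subsection{Regularity}

The free factors provide the parametrization in (R1). If $\tP$ has full support, $D(\tP\|\cdot)$ is strictly convex in these factors, with positive definite Hessian. Its only critical point is its unique minimizer, whose free factors are the corresponding conditionals of $\tP$.

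Let $s\ge1$. A minimizer $\hat Q$ of $D_s(P\|\cdot)$ exists and has full support. Stationarity gives $\EE_{P_s}\xi=0$, so (R2) holds. For $s>1$ and $Q\ne\hat Q$, Jensen's inequality and (R2) give $\EE_{P_s}[(Q/\hat Q)^{1-s}]>1$, so the minimizer is unique.

Let $a<s<1$, and put $\Psi(\tP)=sD(\tP\|P)+(1-s)D(\tP\|\cQ)$. Up to a linear term, $\Psi=-H+(1-s)\bar H$. Here $H$ is the joint entropy, and in the four cases $\bar H$ is
\[ H(Y),\qquad\textstyle\sum_jH(X_j),\qquad H(Z|Y),\qquad H(XY)+H(YZ)-H(Y). \]
The function $H/(1-a)-\bar H$ is concave, since it equals
\[ H(X|Y),\qquad\textstyle\sum_jH(X_1\cdots X_r|X_j),\qquad H(X|YZ)+H(Y),\qquad H(Z|XY)+H(X|YZ)+H(Y), \]
respectively. Thus $\Psi$ is the sum of $-\frac{s-a}{1-a}H$ and a continuous convex function. It has a unique minimizer, which has full support, and its Hessian there is positive definite.

Let $\hat Q\in\cQ$ be the maximum likelihood distribution of this minimizer. By~\eqref{eq:tilt}, the minimizer equals $P_s$, and $\hat Q$ is the unique minimizer of $D_s(P\|\cdot)$. This gives (R2) and the uniqueness in (R3). By~\eqref{eq:tilt} and the expansion behind~\eqref{eq:E2}, the Hessian of $\Psi$ at $P_s$ is the form $\|y\|^2-(1-s)|\zeta|^2$. Its positivity means that $(1-s)\Cov_{P_s}(\xi)\prec I$. Hence $(1-s)\sigma_i<1$, which completes the proof.

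\end{document}
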